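\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Sharp bounds and exact amplitudes in the roughness scaling of surfaces with grains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial regime of the local roughness $w(r)$ of deposits with grains, whose exponent $\alpha_1\approx 1$ was previously explained with periodic structures and simulations. We prove that every surface in $2+1$ dimensions obeys $w(r)\le(\pi/8)Vr$ for all window sizes $r$, where $V$ is the total height variation per unit area. The constant is optimal, since the square wave attains it. For piecewise smooth grains of any shape, $w/r$ has an explicit positive limit $A$ as $r\to0$, so the reported exponents between $0.71$ and $0.85$ are effective ones. For random deposition of identical convex grains, the long-time average of $A$ is an exact function of the packing fraction $\phi$, equal to $\pi/(2\phi)$ for cubes. For cubes of random size, we bound the time-averaged roughness from both sides, uniformly in the film thickness. These bounds show that the linear regime can extend beyond any fixed multiple of the average grain size. Thus the crossover length does not estimate that size for sufficiently wide distributions.
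\end{abstract}

\maketitle

\section{Introduction}

The dependence of the local roughness $w$ on the window size $r$ is a standard tool for identifying the growth mechanisms of thin films \cite{barabasi,krug}. Many films with grains show two regimes \cite{vazquez,kleinke,ebothe}. Below a crossover length $r_c$ one finds $w\sim r^{\alpha_1}$ with $\alpha_1$ near $1$, and above it one finds a smaller exponent $\alpha_2$.

Oliveira and Aar\~ao Reis \cite{or07} attributed $\alpha_1\approx1$ to the cliffs between the grains. They calculated $w$ for a square wave, a smoothed square wave and a checkerboard, and simulated several growth models. They also concluded that $r_c$ estimates the average grain size, even for wide size distributions. Their later simulations \cite{or11} gave $\alpha_1$ as low as $0.71$ for pyramidal grains, again with $r_c$ near the grain size. In their grain deposition model, the intrinsic width was traced to fluctuations of the height increments \cite{alves}. Porosity has also been connected with height differences, through scaling and continuum arguments \cite{katzav,silveira}.

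Related questions appear in the theory of functions of bounded variation. Limits of oscillations in small windows are known for optimal packings of cubes \cite{abbf,fms}, for radial kernels \cite{ponce}, and for the averaged squared oscillation \cite{antezana}. These results concern $r\to0$. A sharp comparison with the perimeter was recently obtained for a different functional, the fractional perimeter \cite{frank}.

To our knowledge, there is no sharp estimate of $w(r)$ at finite $r$ for general surfaces, and no exact result for $w(r)$ in the grain deposition model. Here we provide both. We first show that the square wave formula of Ref.~\cite{or07} is an upper bound for all surfaces and all window sizes. We then obtain the amplitude of the linear regime for general grain shapes, and express it through the packing fraction in the deposition model. Finally, we prove a lower bound for that model and use it to test the interpretation of $r_c$.

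Throughout, windows glide continuously and grains land at continuous positions, which corresponds to windows and grains much larger than a pixel. All results are analytical. They concern the first regime and its extent, and do not determine $\alpha_2$.

The paper has the following plan. In Sec.~II we prove the general bound. In Sec.~III we treat the grain shape. In Sec.~IV we derive the relation between amplitude and packing fraction, and in Sec.~V we treat size distributions. Sec.~VI contains our conclusions.

\section{The origin of the linear regime: a sharp bound}

Let $W(z,r)$ be the rms fluctuation of the height $h$ in the square window of side $r$ centered at $z=(x,y)$, with sides along the axes. For a statistically homogeneous surface, $w(r)=\langle W(z,r)\rangle$. The total variation in a region $\Lambda$ is
\begin{equation}
{\rm TV}(\Lambda)=\int_\Lambda\left(|\partial_xh|+|\partial_yh|\right).
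\end{equation}
The derivatives are measures, so a cliff of height $H$, length $\ell$ and unit normal $n$ contributes $H\ell(|n_x|+|n_y|)$. We denote by $V$ the average total variation per unit area.

The result of this section is that, for any square region $\Lambda$, any $h$ of finite total variation and any $r$,
\begin{equation}
\int_{\text{windows in }\Lambda}W(z,r)\,dz\le\frac{\pi}{8}\,r\,{\rm TV}(\Lambda).
\label{local}
\end{equation}
Averaging and letting $\Lambda$ grow, we obtain
\begin{equation}
w(r)\le\frac{\pi}{8}\,V r .
\label{main}
\end{equation}

If a fraction $p$ of a flat window is raised by $H$, then $W=H\sigma(p)$, where
\begin{equation}
\sigma(p)=\sqrt{p(1-p)},\qquad\int_0^1\sigma(p)\,dp=\frac{\pi}{8}.
\end{equation}
The square wave of height $H$ and width $l$ thus has $w=\pi Hr/(8l)$ for $r\le l$, as found in Ref.~\cite{or07}. Since its $V$ is $H/l$, the constant in Eq.~(\ref{main}) is optimal.

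For one-dimensional profiles, Eq.~(\ref{main}) follows by adding the contributions of the steps. For surfaces, one must control boundaries with arbitrary corners and necks. We will dismantle a plateau row by row, comparing the loss of roughness with the loss of perimeter.

\medskip
\noindent\emph{Reduction to one plateau.}
We set $r=1$ and define $F[h]=\int W(z,1)\,dz$ over the whole plane. It suffices to prove $F\le(\pi/8){\rm TV}$ for $h$ of bounded support. Indeed, we may reflect $\Lambda$ repeatedly across its sides, keep $M\times M$ copies, and set $h=0$ outside. The outer border adds a variation of order $M$, so division by $M^2$ gives Eq.~(\ref{local}) as $M\to\infty$.

Replacing $h$ by its averages over square cells of side $\delta$ does not increase ${\rm TV}$, and these averages converge to $h$ in mean square. We may therefore take $h$ constant on cells, with $0.1/\delta$ an integer. Such a function is a combination of indicators of its bounded level sets, and ${\rm TV}$ is additive in this decomposition. Since $F$ obeys the triangle inequality, it suffices to consider the indicator of a finite set of cells.

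We split this set into edge-connected components, and write each component as its filled version minus its holes. The perimeter is again additive (this is the lattice form of a decomposition in Ref.~\cite{acmm}). Each resulting set $E$ is \emph{simple}: both $E$ and its complement are edge-connected, so its boundary is one closed curve without self-contacts. We must prove
\begin{equation}
F(E)=\int\sigma\big(p_E(z)\big)\,dz\le\frac{\pi}{8}P(E),
\label{set}
\end{equation}
where $p_E(z)$ is the area of $E$ inside the window and $P$ is the perimeter. We keep $E$ fixed and subdivide its cells, so that $\delta\to0$.

\medskip
\noindent\emph{A row can always be removed.}
A \emph{run} is a maximal horizontal or vertical row of cells of $E$. It is \emph{exposed} if one of the two sides parallel to it lies entirely on the boundary. An exposed run is \emph{removable} if every perpendicular run crossing it is at least as long. A removable run of length $b$ is thus the outer row of a $b\times b$ square $S\subset E$.

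Every simple set has a removable run. Facts of this kind are used in covering polygons by squares \cite{baryehuda}; we give a direct proof. Each contact between two parallel runs is a chord of the boundary curve, and therefore separates $E$. The runs of one direction consequently form a tree. Its leaves are exposed, and deleting a run that is not exposed disconnects $E$.

Call a run \emph{short} if every run crossing it is strictly longer. Two short runs cannot cross. Suppose that no run is removable. Then no short run is exposed. Moreover, each exposed run $e$ is crossed by a short run. To see this, take the shortest run $c$ crossing $e$. It has $|c|<|e|$, and $E$ contains the $|e|\times|c|$ rectangle based on $e$, so all runs crossing $c$ have length at least $|e|$.

Now choose a short run $c$ and a component $Z$ of $E\setminus c$, with $Z$ as small as possible over all such choices. The branch $Z$ contains a leaf of the tree of runs parallel to $c$. This leaf is crossed by a short run $c'$, which does not meet $c$, so $c'\subset Z$. Since $c'$ is not exposed, $E\setminus c'$ has a component $Z'$ disjoint from $c$. The set $Z'\cup c'$ is connected and avoids $c$, so $Z'$ is a proper subset of $Z$. This is a contradiction.

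Unless $E$ is a single cell, deleting a removable run leaves a simple set and lowers $P$ by $2\delta$. After $N\le P/(2\delta)$ such steps only one cell remains, and its $F$ is $O(\delta)$. Equation~(\ref{set}) will follow if the total decrease of $F$ is at most $(\pi/4)N\delta+o(1)$.

\medskip
\noindent\emph{The decrease of $F$ in one step.}
Since $\sigma$ is concave, the decrease of $F(E)$ is at most the decrease of $F(R)$ for any subset $R\subset E$ containing the run. We first take $R=S$. We place the run at the top of $S$ and lower the top side continuously through it. The rectangle then has width $b$ and depth $d\in[b-\delta,b]$.

A window meeting the top side overlaps it along a length $u(x)$, where $x$ is the horizontal position of the window, and reaches a depth $y\in[0,1]$ below it. The decrease of $F$ per unit depth is
\begin{equation}
T(b,d)=\int dx\int_0^1dy\;u\,\sigma'\big(u\min(y,d)\big).
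\label{rate}
\end{equation}
For $b\le1$ and $f(0)=0$, we have $\int f(u)\,dx=(1-b)f(b)+2\int_0^bf(u)\,du$.

If $b>1$, then $d\ge1$ and $T=\int\sigma(u)\,dx=\pi/4$.

If $b\le0.2$, we use $\sigma'(p)\le1/(2\sqrt p)$, which gives
\[
T\le\tfrac12\sqrt{b/d}\,(1+b/3)(1+d).
\]
For a run of $k\ge2$ cells, the average of $\frac12\sqrt{b/d}$ over the step is $k-\sqrt{k(k-1)}\le2-\sqrt2$. For $k=1$, we include the neighboring cell in $R$, and the average is $\sqrt2-1$. The average rate is at most $1.28(2-\sqrt2)<\pi/4$.

For $0.2\le b\le1$, we may set $d=b$ in the upper bounds below, with an error that vanishes uniformly as $\delta\to0$. Indeed, for $S$ and for the larger sets $R$ used later, the integrand is bounded above by $\frac12\sqrt{u/\min(y,d)}$. By Fatou's lemma the rate is upper semicontinuous in the geometric parameters, which range over a compact set. Since $N\delta$ is bounded, these errors add up to $o(1)$, and we omit them. We write $T(b)=T(b,b)$.

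For $b\le0.6$, we have $p\le0.36$, where $\sigma'(p)\le\frac12p^{-1/2}-\frac34p^{1/2}$. Then Eq.~(\ref{rate}) gives
\begin{align}
T(b)&\le\tfrac12(1+b/3)(1+b)-\tfrac34b^2(1-b/5)(1-b/3)\nonumber\\
&\le\tfrac12+\tfrac23b-\tfrac7{12}b^2+\tfrac25b^3\le0.7764<\frac\pi4 ,
\end{align}
because the last polynomial is increasing.

For $0.6\le b\le1$, let $\epsilon=1-b$, $q=\sqrt{1-b^2}$ and $I=\int_0^{b^2}\sigma$. The integral over $y$ in Eq.~(\ref{rate}) equals $\sigma(ub)+\epsilon u\sigma'(ub)$. Integrating by parts in $u$, we obtain
\begin{equation}
T(b)=3b\epsilon q+\frac{\epsilon^2(1-2b^2)}{2q}+2I\left(1-\frac{\epsilon^2}{b^2}\right).
\end{equation}
Bounding $\sqrt{1-p}$ from below by its chord on $[0,q^2]$ gives
\[
2I=\frac\pi4-2\int_0^{q^2}\sigma\le\frac\pi4-\frac43q^3(1-0.6\epsilon).
\]
We use $q^2=\epsilon(2-\epsilon)$ and set $m=2I/b^2$, which leads to
\begin{equation}
T(b)-\frac\pi4\le\epsilon q\left[\frac13+\frac{14}{15}\epsilon-\frac45\epsilon^2-\frac1{4-2\epsilon}\right]-m\epsilon^2\le\epsilon qB-m\epsilon^2,
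\label{excess}
\end{equation}
with $B=\frac1{12}+0.81\epsilon-0.8\epsilon^2$.

For $\epsilon\le0.1$ we have $B\le1/6$. For $\epsilon\ge0.1$ we have $B\le\sqrt\epsilon/2$. This holds at $\epsilon=0.1$, and the derivative of $B-\sqrt\epsilon/2$ with respect to $s=\sqrt\epsilon$ is $-0.5+1.62s-3.2s^3<0$.

The factor $m$ is twice the mean of $\sigma$ on $[0,b^2]$. It increases while $b^2\le1/2$, and is at least $\pi/4$ for $b^2\ge1/2$. At $b=0.6$, the chord bound on $[0,0.36]$ gives $m>0.70$.

For $0.6\le b\le0.9$, Eq.~(\ref{excess}) now gives $T-\pi/4\le(\frac12\sqrt{1+b}-m)\epsilon^2$, which is negative. More precisely,
\begin{align}
T(b)-\frac\pi4&\le-0.096\,\epsilon^2, && 0.71\le b\le0.9,\label{gain}\\
T(b)-\frac\pi4&\le\frac{\sqrt2}{6}\epsilon^{3/2}-\frac\pi4\epsilon^2<7\times10^{-4}, && 0.9<b\le1.\label{loss}
\end{align}
Only steps with $0.9<b\le1$ can therefore exceed the rate $\pi/4$. We show next that each of them is compensated, either by the surroundings of $S$ or by later steps.

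\medskip
\noindent\emph{Compensation by the surroundings.}
Consider the squares of side $0.7$ made of cells of the current set. Two of them are in the same \emph{class} if they are connected by shifts of one cell within the set. All such squares inside $S$ belong to one class. Let $S^+$ be $S$ with a margin of $0.1$ on each side. We call a step with $0.9<b\le1$ \emph{confined} if this class stays inside $S^+$.

If the step is not confined, some member of the class lies in $S^+$ and touches its boundary. It cannot extend above the run, because the run is exposed. Thus $E$ contains a rectangle $X$ of one of two types, and we take $R=S\cup X$. This adds the overlap $p_X$ to the argument of $\sigma'$ in Eq.~(\ref{rate}).

In the first case, $X$ has width $0.1$ and height $0.7$. It is adjacent to a lateral side of $S$, with its upper edge at a depth between $0$ and $0.4$. Since $-\sigma''\ge2$, the rate is lowered by at least $2\iint u\,p_X\,dx\,dy$. The measure of the windows containing two given points is $(1-|\Delta x|)_+(1-|\Delta y|)_+$, so this reduction is at least
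\[
2\int_0^{0.9}\!\!ds\int_0^{0.1}\!\!ds'\,(1-s-s')\int_{0.4}^1(1-y)\,dy=0.0162 .
\]
This exceeds the bound in Eq.~(\ref{loss}).

In the second case, $X$ has width $0.6$ and height $0.1$, and lies directly below $S$. Consider windows with $y=b+\tau$, $0\le\tau\le\epsilon$, and $u=b-s$, $0\le s\le0.6$. They have $p_X\ge(0.6-s)\tau$. For $ub\le p\le u$, we have
\[
-u\sigma''(p)=\frac{u}{4[p(1-p)]^{3/2}}\ge\frac{1}{4(2\epsilon+s)^{3/2}} .
\]
The rate is therefore lowered by at least
\[
\frac{\epsilon^2}{8}\left[\frac{0.6\,\epsilon}{(2\epsilon)^{3/2}}+2\int_0^{0.6}\frac{(0.6-s)\,ds}{(2\epsilon+s)^{3/2}}\right]
\ge\frac{27\sqrt2}{160}\,\epsilon^{3/2}-\sqrt{0.6}\,\epsilon^2 .
\]
Since $27/160>1/6$ and $\sqrt{0.6}<\pi/4$, this also covers the bound in Eq.~(\ref{loss}).

\medskip
\noindent\emph{Compensation by later steps.}
Take the first confined step, and let $\mathcal C$ be its class at that moment. We group this step with all later steps whose square $S$ contains a member of $\mathcal C$. Then we repeat with the first confined step not yet grouped, and so on. Classes only shrink or split during the process, so the groups are disjoint.

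All squares $S$ of one group lie in the union of the members of $\mathcal C$, whose area is at most $1.44$. Each confined step removes an area of at least $0.9\delta$ from this union, and at least $0.81$ remains just before the last one. The group thus has at most $0.7/\delta+1$ confined steps. By Eq.~(\ref{loss}), their total excess over the rate $\pi/4$ is below $5\times10^{-4}$ for small $\delta$.

On the other hand, the group has a step of every length $b\in[0.71,0.9]$ that is a multiple of $\delta$. To see this, consider the step that destroys the last square of side $b$ containing a member of $\mathcal C$. That square meets the removed run, which is maximal and exposed, so it lies in $S$. If $S$ had side larger than $b$, another such square would survive inside $S$. Hence $S$ has side $b$.

By Eq.~(\ref{gain}), these steps save at least
\[
0.096\int_{0.1}^{0.29}\epsilon^2\,d\epsilon-O(\delta)>7\times10^{-4}.
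\]
Every group therefore has negative total excess. This proves Eq.~(\ref{set}), and with it Eqs.~(\ref{local}) and (\ref{main}).

\section{Effects of the grain shape on the initial exponent}

Now we consider a homogeneous surface with $0<V<\infty$ that is piecewise smooth. By this we mean that each bounded region is divided into finitely many pieces by piecewise $C^1$ curves, and that $h$ is $C^1$ up to the boundary of each piece.

Let $p_n(s)$ be the area of the part of the unit window with $z\cdot n<s$, and define
\begin{equation}
\kappa(n)=\int\sigma\big(p_n(s)\big)\,ds .
\end{equation}
It equals $\pi/8$ for a cliff along an axis and $(4-\sqrt2)/6\approx0.431$ for a diagonal cliff.

Fix a configuration and a square region, and exclude small squares around the finitely many corners and junctions. A window lying inside one piece has $W=r|\nabla h|/\sqrt{12}+o(r)$. A window centered at signed distance $rs$ from a cliff of height $H$ has $W=H\sigma(p_n(s))+o(1)$, and the area element of these positions is $r\,ds\,d\ell\,[1+o(1)]$. Both estimates are uniform.

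By Eq.~(\ref{local}), the excluded squares contribute to $r^{-1}\int W$ at most $\pi/8$ times the variation in their neighborhoods, which vanishes as they shrink. The same equation bounds $r^{-1}\int W$ by an integrable random variable, so the limit commutes with the configurational average. We obtain
\begin{equation}
A\equiv\lim_{r\to0}\frac{w(r)}{r}=\frac{\langle|\nabla h|\rangle}{\sqrt{12}}+\left\langle\int_{\rm cliffs}\kappa(n)\,H\,d\ell\right\rangle ,
\label{amplitude}
\end{equation}
where the gradient is that inside the pieces and the line integral is taken over a unit area. Formulas with this structure are known for other oscillation functionals \cite{fms,ponce}.

By Eq.~(\ref{local}), the result extends to configurations that can be approximated in total variation by piecewise smooth ones. This includes conical tips and hemispherical caps.

Since $A>0$, we have $\alpha_1=1$ exactly for all these shapes. For instance, pyramids of height $H_p$ placed on a square array of grains of side $l$, with average step $H_s$ between neighbors, have
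\[
A=\frac{H_p}{\sqrt3\,l}+\frac{\pi H_s}{4l}.
\]
The values from $0.71$ to $0.85$ found in Refs.~\cite{or07,or11} are consequently slopes over finite ranges of $r$.

For flat tops with cliffs along the axes, Eq.~(\ref{amplitude}) gives $A=\pi V/8$. Then Eq.~(\ref{main}) becomes $w(r)\le Ar$, so the roughness never rises above its initial asymptote. The negative correction found for the checkerboard \cite{or07} is one instance of this rule.

\section{Models of grain aggregation and their packing fraction}

Here we calculate $A$ for the deposition model of Ref.~\cite{or07}, extended to other shapes. Identical convex grains with piecewise smooth faces fall vertically, without rotation, on an infinite and initially flat substrate. Their arrivals form a Poisson process of rate $J$ per unit area, and each grain stops at its first contact. Cubes give the original model, and spheres give ballistic deposition \cite{vold}.

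A grain has volume $\Omega$, horizontal projection $K$ of area $|K|$, lower face $g_-(z)$ and upper face $g_+(z)$. It stops at the level $Y=\max_K(h-g_-)$, and the height on $K$ becomes $Y+g_+$.

We first recall why the growth velocity exists (see also Ref.~\cite{penrose}). A \emph{chain} is a time-ordered sequence of grains in which consecutive projections overlap. The height above a bounded region is at most the largest total thickness of a chain ending there. The expected number of such chains with $k$ grains is at most $C(Ct)^k/k!$. Hence the process is well defined and $\langle h(t)\rangle\le C'(1+t)$.

The height at time $t+s$ is a convex function of the profile at time $t$, which is independent of the later arrivals. Jensen's inequality gives $\langle h(t+s)\rangle\ge\langle h(t)\rangle+\langle h(s)\rangle$. Thus $\langle h\rangle/t$ has a finite limit $v$, and the packing fraction of the film is $\phi=J\Omega/v$.

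Let $\Gamma=J|K|$ be the rate at which a point is covered. Let $D(t)=\langle Y\rangle-\langle h\rangle$ for a grain arriving at time $t$. Because $\langle h(z)\rangle$ does not depend on $z$, the average increment at a point $z$ of the projection is $D+g_+(z)$. Consequently
\begin{equation}
\frac{d\langle h\rangle}{dt}=\Gamma\,(D+\bar g),
\label{velocity}
\end{equation}
where $\bar g$ is the mean of $g_+$ over $K$.

The same quantity $D$ determines the cliffs. With probability one, the old surface is continuous at almost every point of the rim $\partial K$. The new cliff there has height $Y+g_+(z)-h(z)\ge0$, whose average is again $D+g_+(z)$.

An element of the rim or of the upper face is unchanged until a later grain covers it. It survives for a time $\tau$ with probability $e^{-\Gamma\tau}$, independently of its height. This last-covering argument comes from the dead leaves model \cite{bordenave,galerne}, which describes the top view of the deposit. The heights, however, are strongly correlated here. Equation~(\ref{amplitude}) gives
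\begin{equation}
A(t)=J\int_0^te^{-\Gamma(t-s)}\left[\frac1{\sqrt{12}}\int_K|\nabla g_+|+\oint_{\partial K}\kappa(n)\big(D(s)+g_+\big)\,d\ell\right]ds .
\label{At}
\end{equation}

We denote time averages over $[0,t]$ by a tilde. By Eq.~(\ref{velocity}), $\tilde D$ converges to $v/\Gamma-\bar g=\Omega/(\phi|K|)-\bar g$. Averaging Eq.~(\ref{At}) over time eliminates the unknown function $D$, and we obtain
\begin{equation}
\lim_{t\to\infty}\tilde A=\frac1{|K|}\left[\frac1{\sqrt{12}}\int_K|\nabla g_+|+\oint_{\partial K}\kappa(n)\left(\frac{\Omega}{\phi|K|}+g_+-\bar g\right)d\ell\right].
\label{porosity}
\end{equation}

For cubes aligned with the windows and for spheres, this gives
\begin{equation}
A_{\rm cubes}=\frac{\pi}{2\phi},\qquad
A_{\rm spheres}=\frac{\pi}{4\sqrt3}+\frac{4\bar\kappa}{3}\left(\frac2\phi-1\right),
\label{examples}
\end{equation}
where $\bar\kappa$ is the angular average of $\kappa$. In these models, the amplitude of the initial regime thus measures the porosity $1-\phi$ of the buried film, with no adjustable parameter.

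\section{Effects of the size distribution on the crossover}

Now we consider cubes with independent random sides $l$. We assume $\langle l^5\rangle<\infty$, which includes all distributions of Ref.~\cite{or07} and the log-normal one. Two cubes overlap for relative positions in an area $(l+l')^2\le(1+l)^2(1+l')^2$. The count of chains in Sec.~IV then shows that the process is well defined, and that the maximal height above a bounded region has finite mean.

The average increment produced by a grain of side $l$ is
\[
\Delta_l(t)=l+\Big\langle\max_{l\times l}h\Big\rangle-\langle h\rangle ,
\]
which increases with $l$. With $\Gamma=J\langle l^2\rangle$, the argument leading to Eq.~(\ref{At}) gives
\begin{equation}
A(t)=\frac\pi8V(t)=\frac\pi2J\int_0^te^{-\Gamma(t-s)}\langle l\,\Delta_l(s)\rangle\,ds .
\label{Apoly}
\end{equation}
By Eq.~(\ref{main}), $w(r,t)\le A(t)r$ for all $r$ and $t$.

To obtain a lower bound, we fix a window and call a grain \emph{large} if $l\ge r$. Consider the last large grain whose projection meets the window. Let $s$ be its arrival time and $p$ the fraction of the window that it covers.

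Later small grains leave a fraction $f_1$ of the covered part untouched, and a fraction $f_2$ of the other part. The first untouched set has height $Y+l$. The second retains the old profile, with some mean height $h_2$. Two disjoint sets with area fractions $a_1$ and $a_2$ contribute to $W^2$ at least $a_1a_2/(a_1+a_2)\ge a_1a_2$ times the squared difference of their mean heights. Therefore
\[
W\ge\sigma(p)\sqrt{f_1f_2}\,|Y+l-h_2|\ge\sigma(p)\,f_1f_2\,(Y+l-h_2).
\]

The two sets depend only on this grain and on later ones, so they are independent of the old profile. By homogeneity, the average of $Y+l-h_2$ over that profile is exactly $\Delta_l(s)$.

Let $\tau=t-s$, and let $\langle\,\cdot\,;l<r\rangle$ denote an average in which only sizes $l<r$ contribute. Any two given points both escape the small grains with probability at least $\exp(-2J\tau\langle l^2;l<r\rangle)$, which bounds the average of $f_1f_2$ from below. Independently, no later large grain meets the window with probability $\exp(-J\tau\langle(l+r)^2;l\ge r\rangle)$.

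It remains to integrate $\sigma(p)$ over the positions of the grain. Its four sides and four corners give
\[
4r(l-r)\frac\pi8+4r^2\int_0^1\!\!\int_0^1\sigma(xy)\,dx\,dy=\frac\pi2\,r\,(l-\gamma r),
\]
with $\gamma=\frac32-2\ln2\approx0.114$. Here we used $-\int_0^1\sigma(p)\ln p\,dp=\frac\pi8(2\ln2-\frac12)$. Collecting the factors, we obtain
\begin{equation}
w(r,t)\ge\frac\pi2Jr\int_0^te^{-\Gamma_r(t-s)}\big\langle(l-\gamma r)\Delta_l(s);\,l\ge r\big\rangle\,ds ,
\label{lower}
\end{equation}
where $\Gamma_r=J\langle(l+r)^2;l\ge r\rangle+2J\langle l^2;l<r\rangle$.

Since $\Gamma_r\ge\Gamma$, we have $\int_0^\tau e^{-\Gamma_rs}ds\ge(\Gamma/\Gamma_r)\int_0^\tau e^{-\Gamma s}ds$. The time averages of Eqs.~(\ref{Apoly}) and (\ref{lower}) can thus be compared without knowing $\Delta_l$. For identical cubes and $r\le l$, the result is
\begin{equation}
\frac{1-\gamma r/l}{(1+r/l)^2}\le\frac{\tilde w(r)}{\tilde Ar}\le1
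\label{mono}
\end{equation}
for every deposition time. Together with Eq.~(\ref{examples}), this shows that $\tilde w=\frac{\pi r}{2\phi}[1+O(r/l)]$ in thick films.

For a general size distribution, we define
\begin{equation}
\mu(r)=\frac{\langle\min(l,r)\rangle}{\langle l\rangle}.
\end{equation}
We apply Chebyshev's correlation inequality twice, to the size distribution weighted by $l$. First, both $\Delta_l$ and $(1-\gamma r/l)\mathbf 1_{l\ge r}$ increase with $l$, so
\[
\big\langle(l-\gamma r)\Delta_l;l\ge r\big\rangle\ge\langle l\Delta_l\rangle\,\frac{\langle l-\gamma r;l\ge r\rangle}{\langle l\rangle}\ge(1-\mu)\langle l\Delta_l\rangle .
\]
Second, $\min(1,r/l)$ decreases with $l$, so $\langle l\min(l,r)\rangle\le\mu\langle l^2\rangle$. This gives
\[
\Gamma_r\le\Gamma+3J\langle l\min(l,r)\rangle\le(1+3\mu)\Gamma .
\]
For all $r$ and all deposition times, we conclude that
\begin{equation}
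\frac{1-\mu(r)}{1+3\mu(r)}\le\frac{\tilde w(r)}{\tilde Ar}\le1 .
\label{poly}
\end{equation}

The linear law therefore holds as long as $\mu(r)$ is small. Since $\mu$ is the average of $\min(1,r/l)$ with each grain weighted by its perimeter, this happens while $r$ is small compared with the grains that carry most of the perimeter. For narrow distributions that scale is $\langle l\rangle$. This is consistent with the simulations of Ref.~\cite{or07}, whose Gaussian distribution had relative width $1/3$.

For wide distributions the two scales separate. Suppose that $\ln l$ is Gaussian with standard deviation $\Sigma$. From $\min(l,r)\le\sqrt{lr}$ we obtain
\begin{equation}
\mu(r)\le\left(\frac{r}{\langle l\rangle}\right)^{1/2}e^{-\Sigma^2/8}.
\end{equation}
For any fixed $M$, Eq.~(\ref{poly}) then shows that $\tilde w/(\tilde Ar)\to1$ as $\Sigma\to\infty$, uniformly in $r\le M\langle l\rangle$ and in time. No crossover takes place in that range. Thus $r_c$ can exceed the average grain size by an arbitrarily large factor, and their identification does not extend to all size distributions.

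\section{Conclusion}

We studied the initial regime of the local roughness of surfaces with grains. The formula previously obtained for a square wave is a sharp upper bound, $w(r)\le(\pi/8)Vr$, valid for every surface and every window size. For piecewise smooth grains, $\alpha_1$ is exactly $1$, and the shape enters the limit only through the amplitude in Eq.~(\ref{amplitude}).

In the deposition of identical convex grains, the long-time average of this amplitude is fixed by the packing fraction. For cubes of random size, Eqs.~(\ref{mono}) and (\ref{poly}) establish the linear regime with explicit errors that do not depend on the film thickness. They also show that this regime extends far beyond the average grain size when the distribution is wide enough.

The value of $\alpha_2$ and an upper bound on $r_c$ that is uniform in time remain outside these results. Both require control of the correlations between distant grains, which our derivations did not need.

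\begin{thebibliography}{99}
\bibitem{barabasi} A.-L. Barab\'asi and H. E. Stanley, \emph{Fractal Concepts in Surface Growth} (Cambridge University Press, 1995).
\bibitem{krug} J. Krug, Adv. Phys. {\bf 46}, 139 (1997).
\bibitem{vazquez} L. V\'azquez et al., Phys. Rev. B {\bf 52}, 2032 (1995).
\bibitem{kleinke} M. U. Kleinke et al., Appl. Phys. Lett. {\bf 74}, 1683 (1999).
\bibitem{ebothe} J. Eboth\'e et al., J. Appl. Phys. {\bf 93}, 632 (2003).
\bibitem{or07} T. J. Oliveira and F. D. A. Aar\~ao Reis, J. Appl. Phys. {\bf 101}, 063507 (2007).
\bibitem{or11} T. J. Oliveira and F. D. A. Aar\~ao Reis, \emph{Roughness exponents and grain shapes}, arXiv:1103.3217.
\bibitem{alves} S. G. Alves, T. J. Oliveira, and S. C. Ferreira, \emph{On the origins of scaling corrections in ballistic growth models}, arXiv:1409.2460.
\bibitem{katzav} E. Katzav, S. F. Edwards, and M. Schwartz, \emph{Structure below the growing surface}, arXiv:cond-mat/0411103.
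\bibitem{silveira} F. A. Silveira and F. D. A. Aar\~ao Reis, Phys. Rev. E {\bf 75}, 061608 (2007).
\bibitem{abbf} L. Ambrosio, J. Bourgain, H. Brezis, and A. Figalli, Commun. Pure Appl. Math. {\bf 69}, 1062 (2016).
\bibitem{fms} N. Fusco, G. Moscariello, and C. Sbordone, J. Funct. Anal. {\bf 270}, 419 (2016).
\bibitem{ponce} A. C. Ponce and D. Spector, \emph{On formulae decoupling the total variation of BV functions}, arXiv:1603.08663.
\bibitem{antezana} J. Antezana, M. Levi, J. Marzo, and J. Ortega-Cerd\`a, \emph{Functions of bounded variation and point processes}, arXiv:2606.08304.
\bibitem{frank} R. L. Frank and P. Ivanisvili, \emph{Sharp comparison between the perimeter and its fractional analogue in two dimensions}, arXiv:2609.14513.
\bibitem{acmm} L. Ambrosio, V. Caselles, S. Masnou, and J.-M. Morel, J. Eur. Math. Soc. {\bf 3}, 39 (2001).
\bibitem{baryehuda} R. Bar-Yehuda and E. Ben-Hanoch, Int. J. Comput. Geom. Appl. {\bf 6}, 79 (1996).
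\bibitem{vold} M. J. Vold, J. Colloid Sci. {\bf 14}, 168 (1959).
\bibitem{penrose} M. D. Penrose, \emph{Growth and roughness of the interface for ballistic deposition}, arXiv:math/0608540.
\bibitem{bordenave} C. Bordenave, Y. Gousseau, and F. Roueff, Adv. Appl. Probab. {\bf 38}, 31 (2006).
\bibitem{galerne} B. Galerne, Adv. Appl. Probab. {\bf 48}, 947 (2016).
\end{thebibliography}

\end{document}
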